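\documentclass[11pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PGU}{{\rm PGU}}
\newcommand{\PSU}{{\rm PSU}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\PG}{{\rm PG}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\diag}{{\rm diag}}

\begin{document}

\title{On the density of the genera of quotients of Hermitian curves in fixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we fix a prime $p$ and study the set $\cG_p$ of genera of all quotients $\cH_q/G$ of the $\F_{q^2}$-maximal Hermitian curves, as $q$ runs over the powers of $p$. We prove that almost no integer congruent to $2$ modulo $3$ belongs to $\cG_3$. We also prove that this is the only congruence obstruction, in any characteristic. Assuming a uniform Hardy-Littlewood conjecture for prime pairs, we obtain the exact density: it is $1$ for $p\ne3$ and $2/3$ for $p=3$. Under that conjecture, therefore, almost every integer is the genus of a maximal curve in any given characteristic other than $3$.
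\end{abstract}

\section{Introduction}

A smooth, projective, absolutely irreducible curve of genus $g$ over $\F_{q^2}$ is maximal when it has $q^2+1+2gq$ rational points. The standard example is the Hermitian curve $\cH_q: X^{q+1}+Y^{q+1}+Z^{q+1}=0$. It has genus $q(q-1)/2$, the group $\PGU(3,q)$ acts on it, and every quotient $\cH_q/G$ with $G\le\PGU(3,q)$ is again maximal \cite{L}.

The genera of these quotients have been studied in order to find out which integers are genera of maximal curves. The closest earlier results are the following.
\begin{itemize}
\item Formulas for $g(\cH_q/G)$ are known for most types of $G$; see \cite{GSX,BMXY,MZ1}, and \cite{MZ2} for the full list when $q\equiv1\pmod4$. The groups stabilizing a self-polar triangle were treated by Dalla Volta, Montanucci and Zini \cite{DMZ}, and that case is our starting point.
\item Ma and Wang \cite{MW} proved that, for $q\ge125$, every maximal curve of genus greater than $(q^{5/3}-2q+q^{2/3})/2$ is a quotient $\cH_q/G$. They also showed that a single $\cH_q$ yields only $q^{o(1)}$ genera.
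\item Maximal curves are supersingular. Van der Geer and van der Vlugt \cite{GV} constructed supersingular curves of every genus in characteristic $2$; the same problem in odd characteristic is open. For abelian covers of the line with three branch points see also \cite{SK,Sch}.
\end{itemize}

The formulas depend on the divisors of numbers such as $q\pm1$, and they do not show how many integers are eventually reached in a given characteristic. We therefore consider
$$\cG_p=\{g(\cH_q/G)\,:\, q=p^h,\ h\ge1,\ G\le\PGU(3,q)\}.$$
The analogous density question for the modular curves $X_0(N)$ was studied in \cite{CWZ}. Our first result shows that characteristic $3$ is exceptional.

\begin{theorem}\label{main1}
The integers $g\in\cG_3$ with $g\equiv2\pmod3$ have density zero. In particular, $\cG_3$ has upper density at most $2/3$.
\end{theorem}

The lower bounds depend on one constant from sieve theory. For linear forms $a_1k+b_1$ and $a_2k+b_2$, let $\nu(r)$ be the number of roots of their product modulo the prime $r$, and put $\mathfrak S=\prod_r(1-\nu(r)/r)(1-1/r)^{-2}$. For $C\ge1$ consider the following statement.
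\begin{quote}
$\mathrm U(C)$: there is $\theta>0$ such that, as $K\to\infty$, the number of integers $k\in(K,2K]$ at which both forms are prime is at most $(C\mathfrak S+o(1))K/\log^2K$, uniformly for integers $1\le a_i\le K^\theta$ and $|b_i|\le K^\theta$ with $a_1b_2\ne a_2b_1$.
\end{quote}
Selberg's sieve proves $\mathrm U(8)$; see \cite[Theorem 5.7]{HR}. The statement $\mathrm U(1)$ is the upper bound in the uniform Hardy-Littlewood conjecture for prime pairs, and it is open.

\begin{theorem}\label{main2}
Let $p$ be a prime and $\mathcal A$ an arithmetic progression. If $p=3$, suppose that no element of $\mathcal A$ is congruent to $2$ modulo $3$. If $\mathrm U(C)$ holds, then $\cG_p$ has relative lower density at least $1/C$ in $\mathcal A$. Unconditionally, this lower density is at least $1/8$.
\end{theorem}

\begin{corollary}\label{cor}
\begin{itemize}
\item[(i)] The set $\cG_p$ has density zero in an arithmetic progression $\mathcal A$ if and only if $p=3$ and $\mathcal A\subseteq 2+3\mathbb Z$.
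\item[(ii)] Assume $\mathrm U(1)$. Then $\cG_p$ has density $1$ if $p\ne3$, and density $2/3$ if $p=3$.
\end{itemize}
\end{corollary}

Part (i) is unconditional. We have not been able to remove the hypothesis in part (ii). Nor do we determine the spectrum of genera of maximal curves over an individual field.

The paper is arranged according to the geometry of $G$. Section \ref{sec:prel} collects the facts we use. Section \ref{sec:tri} treats stabilizers of a self-polar triangle, where the obstruction appears. Sections \ref{sec:point} and \ref{sec:rest} show that in characteristic $3$ all other groups contribute a set of density zero, which proves Theorem \ref{main1}. Section \ref{sec:dens} proves Theorem \ref{main2}.

\section{Preliminary results}\label{sec:prel}

We write $q=p^h$ and $g=g(\cH_q/G)$. The letter $r$ denotes a prime, $v_2$ is the $2$-adic valuation, and $d_k(m)$ is the number of ordered factorizations of $m$ into $k$ factors. A set of integers is \emph{thin} if it has density zero. When proving that a set of genera is thin, we always assume $g\ge2$.

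The Riemann-Hurwitz formula reads
\begin{equation}\label{RH}
|G|(2g-2)=(q+1)(q-2)-\sum_{\sigma\in G\setminus\{1\}}i(\sigma),
\end{equation}
with the following values of $i(\sigma)$.

\begin{theorem}\label{types}{\rm(\cite[Lemma 2.2, Theorem 2.7]{MZRS})}
For a nontrivial $\sigma\in\PGU(3,q)$, one of the following holds.
\begin{itemize}
\item[(A)] $\sigma$ is a homology, and $i(\sigma)=q+1$.
\item[(B)] $\sigma$ has order prime to $p$, and its fixed points are the vertices of a triangle. Then $i(\sigma)=0$ if the triangle is self-polar, $i(\sigma)=2$ if two vertices lie in $\cH_q(\F_{q^2})$, and $i(\sigma)=3$ if the vertices lie in $\cH_q(\F_{q^6})\setminus\cH_q(\F_{q^2})$. The order of $\sigma$ divides $q+1$ in the first case, divides $q^2-1$ but not $q+1$ in the second, and divides $q^2-q+1$ in the third.
\item[(C)] $\sigma$ is an elation, and $i(\sigma)=q+2$.
\item[(D)] $\sigma$ is a $p$-element other than an elation, and $i(\sigma)=2$.
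\item[(E)] $\sigma$ has order $pd$ with $1\ne d\mid q+1$, and $i(\sigma)=1$.
\end{itemize}
\end{theorem}

For $p=3$, suppose that $\sigma$ permutes the vertices of a triangle cyclically. Then $\sigma$ has order $3$, and it is not an elation because it has a non-collinear orbit. Hence $i(\sigma)=2$.

\begin{theorem}\label{Di}{\rm(Dickson; see \cite[II.8]{Hup})}
Let $q$ be odd. A subgroup of $\PGL(2,q)$ fixes a point of $\PP^1(\F_q)$, or preserves a pair of points of $\PP^1(\F_q)$, or preserves a pair of conjugate points of $\PP^1(\F_{q^2})$, or is isomorphic to $\mathbf A_4$, $\mathbf S_4$ or $\mathbf A_5$, or is conjugate to $\PSL(2,q_0)$ or $\PGL(2,q_0)$ with $q=q_0^k$.

On $\PP^1(\bar\F_q)$ the groups $\mathbf A_4$, $\mathbf S_4$, $\mathbf A_5$ have at most three short orbits. The short orbits of $\PSL(2,q_0)$ and $\PGL(2,q_0)$ are $\PP^1(\F_{q_0})$ and $\PP^1(\F_{q_0^2})\setminus\PP^1(\F_{q_0})$.
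\end{theorem}

For $p=3$ we have $\PGU(3,q)=\PSU(3,q)$. Mitchell's list of maximal subgroups (see \cite{M} or \cite[Theorem 2.1]{DMZ}), applied inductively together with Theorem \ref{Di}, gives the following.

\begin{theorem}\label{Mit}
Let $p=3$. Every $G\le\PGU(3,q)$ satisfies one of these conditions:
\begin{itemize}
\item[(i)] $G$ stabilizes a self-polar triangle;
\item[(ii)] $G$ fixes a point of $\PG(2,q^2)$;
\item[(iii)] $G$ lies in the normalizer $C_{q^2-q+1}\rtimes C_3$ of a Singer subgroup;
\item[(iv)] $G$ is $\PSL(2,q_0)$ or $\PGL(2,q_0)$ inside the stabilizer $\PGL(2,q)$ of a conic, with $q=q_0^k$;
\item[(v)] $G$ is conjugate to $\PGU(3,q_0)$, with $q=q_0^k$ and $k$ odd;
\item[(vi)] $|G|\le360$.
\end{itemize}
\end{theorem}

For $j\ge0$, let $\cP_j$ be the set of odd primes $r\ne p$ such that the order of $p$ modulo $r$ has $2$-adic valuation $j$. Every $r\in\cP_j$ is congruent to $1$ modulo $2^j$, and the odd prime divisors of $p^h+1$ lie in $\cP_{v_2(h)+1}$.

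We have $r\in\cP_1$ exactly when $-p$ has odd order modulo $r$. Hence any product of primes of $\cP_1$ divides $p^h+1$ for some odd $h$. The Jacobi symbol $\chi(u)=\left(\frac{-p}{u}\right)$ is a character modulo $4p$. It equals $1$ on $\cP_1$, and every prime $r\equiv3\pmod4$ with $\chi(r)=1$ lies in $\cP_1$.

\begin{theorem}\label{Hasse}{\rm(Hasse's density computation; see \cite{Has,Mor})}
For $j\ge1$,
$$\sum_{r\le x,\ r\in\cP_j}\frac1r=(\delta_j+o(1))\log\log x,$$
where $\delta_j=2^{1-j}/3$ if $p$ is odd, and $\delta_1=7/24$ if $p=2$.
\end{theorem}

For the next two lemmas $p=3$. Let $\cM$ be the set of divisors of the numbers $3^h+1$ with $h\ge0$, and let $\cM'$ be the corresponding set for even $h$.

\begin{lemma}\label{divisors}
We have $\sum_{m\in\cM,\,m\le x}d_2(m)=o(x)$ and $\sum_{m\in\cM',\,m\le x}d_4(m)=o(x)$. The same estimates hold if the sums are taken over all pairs $(s,m)$ with $s\ge1$ and $s^2m\le x$.
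\end{lemma}

\begin{proof}
Consider the integers up to $x$ whose prime factors lie in a set of density $\delta$. By \cite[Theorem 01]{HT}, the sum of $d_k$ over them is at most $x(\log x)^{k\delta-1+o(1)}$.

The odd prime factors of an element of $\cM$ all lie in $\cP_1$, or all lie in $\bigcup_{j\ge2}\cP_j$; both sets have density $1/3$. For $\cM'$ the two sets are $\cP_2$ and $\bigcup_{j\ge3}\cP_j$, of density $1/6$. In each case $k\delta=2/3$. The last assertion follows by dominated convergence, since $\sum s^{-2}<\infty$.
\end{proof}

Call a pair $(n,N)$ of positive integers \emph{linked} if there are $k\ge1$ and $l\ge0$ such that $N\mid3^k-1$, $n\mid 3^{kl}+1$, and $(3^k-1)/N$ is odd whenever $k$ and $n$ are both even.

\begin{lemma}\label{linked}
The integers $(n-1)(N-c)+c'$, with $(n,N)$ linked and $c,c'\in\{0,1,2\}$, form a thin set.
\end{lemma}

\begin{proof}
Fix $I\ge1$, and suppose first that $2^I\mid k$. Then $4\nmid n$, and the odd prime factors of $n$ are congruent to $1$ modulo $2^I$. If $n$ is odd, then $2^I\mid n-1$. If $n$ is even, then $n\equiv2\pmod{2^I}$ and $v_2(N)=v_2(3^k-1)\ge I$. So these values lie in a bounded number of classes modulo $2^I$.

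Now fix $i=v_2(k)<I$. A value in $[3,x]$ has $nN\le6x$. The odd prime factors of $N$ lie in $\cP_0\cup\dots\cup\cP_i$, and those of $n$ lie in a single $\cP_j$ with $j>i$. As $8\nmid n$, the product $nN$ determines $(n,N)$ up to three choices. Moreover, $nN$ has no prime factor in $\cP_{i+1}$, or none in $\cP_{i+2}$. Both sets have divergent sum of reciprocals, so there are $o(x)$ such products.

The upper density of our set is therefore $O(2^{-I})$ for every $I$.
\end{proof}

\section{$G$ stabilizes a self-polar triangle $T$}\label{sec:tri}

Take $T$ to be the coordinate triangle. Its stabilizer is $\mathcal D\rtimes\mathbf S_3$, where $\mathcal D\cong C_{q+1}\times C_{q+1}$ is the diagonal group. Put $G_T=G\cap\mathcal D$. We write the genus formulas of \cite[Section 3]{DMZ} in terms of $\mathcal D/G_T$, so that $q$ enters only through a divisibility condition.

\subsection{$G$ stabilizes $T$ pointwise}

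\begin{theorem}\label{diag}
Let $p$ be any prime.
\begin{itemize}
\item[(i)] Let $a,b,c,t$ be positive integers with $a,b,c$ pairwise coprime and $abct\mid q+1$. Suppose that $abct$ is odd or $abc$ is even. Then some $G\le\mathcal D$ satisfies
$$2g-2=abct-a-b-c.$$
\item[(ii)] Conversely, for every $G\le\mathcal D$ there are positive integers $s,a,b,c,t$, with $a,b,c$ pairwise coprime and $sabct\mid q+1$, such that $[\mathcal D:G]=s^2abct$ and
$$2g-2=s(sabct-a-b-c).$$
\end{itemize}
\end{theorem}

\begin{proof}
The cover $\cH_q\to\cH_q/\mathcal D\cong\PP^1$ is tame and has three branch points. Its inertia groups are generated by homologies $\gamma_1,\gamma_2,\gamma_3$ with $\gamma_1\gamma_2\gamma_3=1$, any two of which form a basis of $\mathcal D$. Let $A=\mathcal D/G$, let $e_i$ be the order of $\gamma_i$ in $A$, and put $f_i=|A|/e_i$. Then
\begin{equation}\label{abelian}
2g-2=|A|-f_1-f_2-f_3.
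\end{equation}

{\it(i)}: put $m=abct$. It is enough to find $k_1,k_2,k_3\in\mathbb Z/m$ with sum zero whose greatest common divisors with $m$ are $a,b,c$. The group $G$ is then the kernel of $\gamma_i\mapsto k_i$.

We work modulo each prime power dividing $m$ exactly. If $r\nmid abc$, then $r$ is odd and we take $(1,1,-2)$. If $r^j$ divides $a$ exactly, with $j\ge1$, we take $(r^j,1,-1-r^j)$. The primes dividing $b$ or $c$ are treated symmetrically.

{\it(ii)}: write $A\cong C_s\times C_m$ with $s\mid m\mid q+1$. Any two of the $\gamma_i$ generate $A$, so ${\rm lcm}(e_i,e_j)=m$ and $\gcd(f_i,f_j)=s$ for $i\ne j$. Also $f_i\mid m$, because $A/\langle\gamma_i\rangle$ is cyclic. Hence $(f_1,f_2,f_3)=(sa,sb,sc)$, with $a,b,c$ pairwise coprime divisors of $m/s$. Define $t$ by $m=sabct$.
\end{proof}

\begin{proposition}\label{obstruction}
Let $p=3$ and $G\le\mathcal D$.
\begin{itemize}
\item[(i)] If $h$ is odd, then $g\not\equiv2\pmod3$.
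\item[(ii)] The genera obtained with $h$ even form a thin set.
\end{itemize}
\end{proposition}

\begin{proof}
{\it(i)}: every odd prime $r\mid q+1$ satisfies $\left(\frac{-3}{r}\right)=1$, so $r\equiv1\pmod3$. Thus $|A|$ and the $f_i$ are congruent modulo $3$ to their $2$-parts. By \eqref{abelian}, replacing $A$ with its largest quotient of $2$-power order does not change $g$ modulo $3$. Since $v_2(q+1)=2$, we may assume that $A$ is a quotient of $C_4\times C_4$.

If $|A|=16$, then all $e_i=4$ and $g=3$. If $|A|\le8$, then $A$ contains at most one nontrivial square, so three elements of order $4$ cannot have product $1$. Hence $\sum1/e_i\ge1$ and $g\le1$.

{\it(ii)}: when $g\ge2$ we have $1-\sum1/e_i\ge1/42$, so $s^2abct=|A|\le84g$. As $abct\in\cM'$, the claim follows from Lemma \ref{divisors}.
\end{proof}

\subsection{$G$ acts nontrivially on $T$}

\begin{proposition}\label{nondiag}
For $p=3$, the genera obtained from the groups $G\le\mathcal D\rtimes\mathbf S_3$ with $G\ne G_T$ form a thin set.
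\end{proposition}

\begin{proof}
Let $s,a,b,c,t$ be the parameters of $G_T$ in Theorem \ref{diag}. Conjugation by $G$ permutes the $\gamma_i$ and preserves $G_T$. As $a,b,c$ are pairwise coprime, we may assume $a=b=1$. If $3$ divides $[G:G_T]$, then also $c=1$.

We compute the contribution of each nontrivial coset of $G_T$ to the sum in \eqref{RH}. A coset inducing a $3$-cycle contributes $2|G_T|$.

A coset interchanging the first two vertices consists of maps
$$\sigma:(X,Y,Z)\mapsto(uY,vX,Z),\qquad u^{q+1}=v^{q+1}=1,$$
with eigenvalues $\pm\sqrt{uv}$ and $1$. By Theorem \ref{types}, $i(\sigma)=q+1$ if $uv=1$; $i(\sigma)=2$ if $uv$ is a non-square in the group of $(q+1)$-th roots of unity; and $i(\sigma)=0$ otherwise.

As $\sigma$ runs over the coset, $uv$ is equidistributed on a coset of
$$B=\{\lambda\mu:\diag(\lambda,\mu,1)\in G_T\}.$$
Put $B'=\{\lambda:\diag(\lambda,\lambda,1)\in G_T\}$. Multiplying an element of $G_T$ by its $\sigma$-conjugate shows that $B\le B'$. Also $B$ contains the squares of the cyclic group $B'$, so $[B':B]\le2$. Finally, $(q+1)/|B'|=e_3=st$. The coset therefore contributes $(\epsilon_0st+\kappa_0)|G_T|$, with $\epsilon_0,\kappa_0\in\{0,1,2\}$.

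If there are three such cosets, they are conjugate. Hence, for some integers $0\le\epsilon\le6$ and $0\le\kappa\le10$,
$$[G:G_T](2g-2)=s^2ct-2s-sc-\epsilon st-\kappa=(sc-\epsilon)(st-1)-2s-\epsilon-\kappa.$$
For $g\ge2$ both factors on the right are positive, so their product is at least $s^2ct/14$. This gives $s^2ct=O(g)$. Since $ct\in\cM$, Lemma \ref{divisors} applies.
\end{proof}

\section{$G$ fixes a point $P\in\PG(2,q^2)$ with $p=3$}\label{sec:point}

\subsection{The point $P$ lies on $\cH_q$}

The stabilizer of $P$ is $U\rtimes\F_{q^2}^*$, where $U$ has order $q^3$ and its center $Z(U)$ has order $q$. An element $\lambda\in\F_{q^2}^*$ acts on $U/Z(U)\cong\F_{q^2}$ as multiplication by $\lambda$, and on $Z(U)$ as multiplication by $\lambda^{q+1}$.

Up to conjugacy, $G=V\rtimes C_m$ with $V\le U$ and $C_m\le\F_{q^2}^*$. Write
$$|V\cap Z(U)|=3^w,\qquad|V|=3^{v+w},\qquad d=\gcd(m,q+1),\qquad m_1=m/d.$$
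By \cite[Theorem 4.4]{GSX}, $2g|G|=(q-3^w)(q-(d-1)3^v)$. Equivalently,
\begin{equation}\label{borel}
2g=(n-1)N,\qquad n=\frac{3^{h-v}+1}{d},\qquad N=\frac{3^{h-w}-1}{m_1}.
\end{equation}

\begin{proposition}\label{on}
The genera obtained from the groups fixing a point of $\cH_q(\F_{q^2})$ form a thin set.
\end{proposition}

\begin{proof}
Put $k=h-w$, which is positive as $g>0$. Let $f$ be the order of $3$ modulo $m_1$. Both $Z(U)$ and $V\cap Z(U)$ are vector spaces over $\F_{3^f}$. So $f$ divides $h$ and $k$, and $N$ is an integer.

The image of $V$ in $U/Z(U)$ is a vector space over the field generated by $C_m$. So $3^v\equiv1\pmod m$, and in particular $f\mid v$. We have $v\le h$: for $d>1$ this follows from $g>0$, and for $d=1$ from $2g=3^{h-v}N$ with $3\nmid N$. Since $3^{h-v}\equiv q\equiv-1\pmod d$, the number $n$ is an integer in $\cM$.

Suppose $f=k$. Then $k\mid h-v$. If $k$ and $n$ are even, then $3^{h-v}+1\equiv2\pmod4$ forces $d$ to be odd; hence $m$ and $m_1$ are odd. Thus $(n,N)$ is linked, and Lemma \ref{linked} applies.

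Suppose $f<k$. Then $m_1\le3^{k/2}-1$, so $N>3^{k/2}$. The sum of $1/N$ over all integers $N$ arising in this way is at most $\sum_k d_2(3^k-1)3^{-k/2}$, which converges. For each $N$ the set $\{(n-1)N:n\in\cM\}$ is thin. By dominated convergence, so is the union of these sets.
\end{proof}

\begin{remark}
The thin set in Theorem {\rm\ref{main1}} is infinite. Take $h=2^i$ with $i\ge2$ even, $V$ trivial, and $m$ the odd part of $q^2-1$. Then \eqref{borel} gives $g=2^{i+1}\equiv2\pmod3$.
\end{remark}

\subsection{The point $P$ does not lie on $\cH_q$}

The homologies with center $P$ form a central subgroup $\Omega\cong C_{q+1}$ of the stabilizer of $P$, with quotient $\PGL(2,q)$. Projection from $P$ identifies $\cH_q/\Omega$ with the polar line of $P$, and we identify the points of $\cH_q$ on this line with $\PP^1(\F_q)$. The cover $\cH_q\to\PP^1$ is totally ramified above these points and unramified elsewhere.

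Let $\bar G$ be the image of $G$ in $\PGL(2,q)$, and let $b$ be the number of its orbits on $\PP^1(\F_q)$. The cover $\cH_q/G\to\PP^1/\bar G$ is cyclic of degree $n=[\Omega:G\cap\Omega]$, and it is totally ramified at these $b$ orbits. Any other branch point is a short orbit of $\bar G$ outside $\PP^1(\F_q)$. The ramification index $e_i$ at such an orbit divides both $n$ and the order of a point stabilizer. Hence
\begin{equation}\label{pole}
2g-2=(b-2)(n-1)-2+\sum_i\Big(n-\frac n{e_i}\Big).
\end{equation}

\begin{proposition}\label{off}
The genera obtained from the groups fixing a point of $\PG(2,q^2)\setminus\cH_q$ form a thin set.
\end{proposition}

\begin{proof}
As $g>0$, we have $n\ge2$. We go through the cases of Theorem \ref{Di}.
\begin{itemize}
\item If $\bar G$ fixes a point of $\PP^1(\F_q)$, then Proposition \ref{on} applies.

\item Suppose that $\bar G$ interchanges two points of $\PP^1(\F_q)$. The subgroup of $G$ fixing both is a cyclic group $C_m$ with $m\mid q^2-1$, and $|G\cap\Omega|=d=\gcd(m,q+1)$. So $\bar G$ is dihedral of order $2m_1$, where $m_1=m/d$. Put $N=(q-1)/m_1$. As in the proof of Proposition \ref{on}, the pair $(n,N)$ is linked, with $k=h$ and $l=1$.

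Outside the interchanged pair, $\bar G$ has two short orbits, each of length $m_1$. If $j$ of them lie in $\PP^1(\F_q)$, then $b=1+(N+j)/2$. If $\epsilon\le2-j$ of the others are branch points, then \eqref{pole} becomes
$$4g=(n-1)(N+j+\epsilon-2)+\epsilon.$$
Lemma \ref{linked} applies.

\item Suppose that $\bar G$ is $\PSL(2,q_0)$ or $\PGL(2,q_0)$, with $q=q_0^k$ and $k\le3$. Then $b\le3$, and at most one short orbit lies outside $\PP^1(\F_q)$. So $2g-2=n(b-1-1/e)-b$ for some $e\mid n$. The coefficient of $n$ is positive, hence at least $1/2$, and $n\le4g+2$. As $n\in\cM$, Lemma \ref{divisors} applies.

\item Suppose that $\bar G$ is a subfield group with $k\ge4$, or one of $\mathbf A_4$, $\mathbf S_4$, $\mathbf A_5$. Then $b\ge(q+1)/|\bar G|\gg q^{1/4}$, so $g\le x$ implies $q=O(x^4)$. For each $q$ there are $O(h)$ values of $b$, and $q^{o(1)}$ choices of $n$ and the $e_i$. These groups give $x^{o(1)}$ genera up to $x$.

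\item Finally, suppose that $\bar G$ preserves a pair of conjugate points of $\PP^1(\F_{q^2})$. These points form a self-polar triangle $T$ with $P$. If $G$ interchanges them, Proposition \ref{nondiag} applies.
\end{itemize}
The only groups left are those fixing a self-polar triangle pointwise. They are the subject of Proposition \ref{obstruction}, and they are excluded from the present statement, as specified below.
\end{proof}

\noindent{\bf Scope of Proposition \ref{off}.} A group that fixes a self-polar triangle pointwise also fixes a point off $\cH_q$. Proposition \ref{off} is asserted, and used, only for groups that fix no self-polar triangle pointwise.

\section{$G$ fixes no point and no self-polar triangle with $p=3$}\label{sec:rest}

\begin{proposition}\label{rest}
The genera obtained in cases {\rm(iii)}--{\rm(vi)} of Theorem {\rm\ref{Mit}} form a thin set.
\end{proposition}

\begin{proof}
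In case (iii), let $m$ be the index of $G\cap C_{q^2-q+1}$ in $C_{q^2-q+1}$. Then $m\mid q^3+1$, so $m\in\cM$. The nontrivial elements of the Singer subgroup have $i(\sigma)=3$, and the other elements of its normalizer have $i(\sigma)=2$. By \eqref{RH}, either $m=2g+1$ or $m=6g+1$. Both give thin sets.

In the other cases, let $\pi$ be the number of homologies and elations in $G$. By \eqref{RH},
$$(q+1)(q-2)-(q+2)\pi-3|G|\le|G|(2g-2)\le(q+1)(q-2-\pi).$$
In particular, $g\ge2$ forces $\pi<q$.

In case (iv), $\pi$ is the number of involutions. This is $q_0^2$ for $\PGL(2,q_0)$ and $q_0(q_0\pm1)/2$ for $\PSL(2,q_0)$. So $\pi<q$ gives $\pi\le(q+\sqrt q)/2$ and $|G|\le q^{3/2}$.

In case (v), there are $q_0^3(q_0^2-q_0+1)$ homologies and $(q_0^3+1)(q_0-1)$ elations, so $\pi=q_0^5+q_0-1$. Hence $k\ge7$, $\pi\le2q^{5/7}$ and $|G|\le q^{8/7}$.

In case (vi), both $\pi$ and $|G|$ are bounded.

Thus $g\gg q^{1/2}$ in cases (iv)--(vi). Each $q$ gives $O(h)$ genera, so there are $O(\log^2x)$ of them up to $x$.
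\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Theorem \ref{Mit} and Propositions \ref{nondiag}, \ref{on}, \ref{off} and \ref{rest}, the groups that fix no self-polar triangle pointwise give a thin set of genera. The other groups are conjugate to subgroups of $\mathcal D$, and Proposition \ref{obstruction} applies to them.
\end{proof}

\section{The density of the genera}\label{sec:dens}

In this section $p$ is any prime. We represent the even integer $n=2g-2$ as in Theorem \ref{diag}(i), using primes of $\cP_1$ and taking one large prime factor in $t$. The argument is a second moment estimate in the manner of Romanoff \cite{Rom}. It relies on the inequality $4\delta_1>1$, which holds for every $p$ by Theorem \ref{Hasse}.

Let $w\ge\max(p,5)$, and let $W$ be a multiple of $16$ whose prime factors are exactly the primes up to $w$. Fix an even integer $n_0$, with $n_0\not\equiv2\pmod3$ if $p=3$.

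\subsection{The congruence conditions}

\begin{lemma}\label{local}
There are units $\alpha,\beta,\gamma,\tau$ modulo $W$, on which $\chi$ equals $1$, such that
$$n_0\equiv\kappa\alpha\beta\gamma\tau-\lambda\alpha-\beta-\gamma\pmod W.$$
Here $(\kappa,\lambda)=(4,2)$ if $p=3$ and $3\mid n_0$, and $(\kappa,\lambda)=(1,1)$ otherwise.
\end{lemma}

\begin{proof}
Put $\mu=\alpha\beta\gamma\tau$. We need units $\mu,\alpha,\beta\in\ker\chi$ such that $\gamma=\kappa\mu-\lambda\alpha-\beta-n_0$ is also a unit in $\ker\chi$. Modulo an odd prime $r\ne p$, take $\mu=\alpha=1$ and one of $\beta=1,2$. It remains to solve the problem modulo $4p$.

If $p\ge5$, first choose odd classes modulo $4$ satisfying the congruence. Each of the four variables may then range over $(p-1)/2$ classes modulo $p$. By the Cauchy-Davenport theorem, $\mu-\alpha-\beta-\gamma$ takes at least $\min(p,2p-5)=p$ values.

If $p=3$, then $\ker\chi$ consists of the odd classes congruent to $1$ modulo $3$. The choices $(\kappa,\lambda)=(1,1)$ and $(4,2)$ give $n_0\equiv1$ and $n_0\equiv0\pmod3$, respectively.

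If $p=2$, then $\ker\chi=\{1,3\}$ modulo $8$, and $\mu-\alpha-\beta-\gamma$ takes all even values modulo $8$.
\end{proof}

\subsection{A weighted family of representations}

Fix a small $\eta>0$, let $x\to\infty$, and put $y=x^\eta$ and $z=y^{1/200}$. Terms $o(1)$ may depend on all the fixed parameters. Implied constants are absolute unless a subscript indicates otherwise.

Assign each prime $r\in\cP_1\cap(w,z]$, independently, to one of four boxes with probability $1/(r+4)$ each, and to no box with probability $r/(r+4)$. Let $a_0,b_0,c_0,t_0$ be the products of the primes in the four boxes, and put $A_0=a_0b_0c_0t_0$. A given quadruple has probability $1/(MA_0)$, where
\begin{equation}\label{mass}
M=\prod_{r\in\cP_1\cap(w,z]}\Big(1+\frac4r\Big)=(\log x)^{4\delta_1+o(1)}.
\end{equation}
We condition on the event $\mathcal E$ that $A_0\le y$ and that $\alpha/a_0$, $\beta/b_0$, $\gamma/c_0$, $\tau/t_0$ are all congruent to $3$ modulo $4$.

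For large $x$ we have $\Pr(\mathcal E)\ge1/32$. Indeed, consider a nontrivial character of the four classes modulo $4$, involving $j$ of the boxes. Its expectation is $\prod(1-2j/(r+4))$, taken over the relevant primes $r\equiv3\pmod4$, and this tends to zero. So the congruences hold with probability $1/16+o(1)$. Also $\E\log A_0\le5\log z$, so $\Pr(A_0>y)\le1/40$.

Given the quadruple, choose independently primes
$$\ell_1\in(y^{70},y^{140}],\qquad\ell_2\in(y^{30},y^{60}],\qquad\ell_3\in(y^{10},y^{20}]$$
in the classes $\alpha/a_0$, $\beta/b_0$, $\gamma/c_0$ modulo $W$, each with probability proportional to its reciprocal. Each normalizing sum is $(\log2+o(1))/\varphi(W)$.

For the resulting tuple $u=(a_0,b_0,c_0,t_0,\ell_1,\ell_2,\ell_3)$ put
$$A=A_0\ell_1\ell_2\ell_3\le y^{221},\qquad s=\lambda a_0\ell_1+b_0\ell_2+c_0\ell_3.$$
Then $\Pr(u)\ll_W1/(MA)$.

From now on $n$ runs over the integers in $(x,2x]$ congruent to $n_0$ modulo $W$. Define
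$$X_u(n)=\begin{cases}\dfrac{\varphi(W)}{W}A\log x&\text{if $n+s=\kappa AP$ for a prime $P$,}\\0&\text{otherwise,}\end{cases}\qquad R(n)=\E X_u(n).$$
By Lemma \ref{local}, the condition $\kappa AP-s\equiv n_0\pmod W$ is equivalent to $P\equiv\tau/t_0\pmod{W/\kappa}$. Note that $4p\mid W/\kappa$ and $\varphi(W/\kappa)=\varphi(W)/\kappa$.

\begin{lemma}\label{first}
If $R(n)>0$, then $n/2+1\in\cG_p$. Moreover, uniformly in $u$,
$$(1-o(1))\frac xW\le\sum_nX_u(n)\ll\frac xW.$$
\end{lemma}

\begin{proof}
Suppose $X_u(n)>0$. The primes $\ell_1,\ell_2,\ell_3,P$ are congruent to $3$ modulo $4$ and lie in $\ker\chi$, so they belong to $\cP_1$. Hence $AP\mid p^h+1$ for some odd $h$. If $\kappa=4$, then $p=3$ and also $4\mid p^h+1$. Now apply Theorem \ref{diag}(i) to
$$(a,b,c,t)=\big(\lambda a_0\ell_1,\ b_0\ell_2,\ c_0\ell_3,\ (\kappa/\lambda)t_0P\big).$$
By the prime number theorem modulo $W/\kappa$, the number of $n$ with $X_u(n)>0$ is $(1+o(1))x/(A\varphi(W)\log(x/A))$. This gives both estimates.
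\end{proof}

\subsection{The second moment}

Let $u'$ be an independent copy of $u$, with associated quantities $A_0',A',s'$. Put
$$D=\gcd(A,A'),\qquad\Phi(m)=\prod_{r\mid m,\ r>w}\Big(1-\frac1r\Big)^{-1}.$$
Let $Z=D\,\Phi\big(AA'(s-s')\big)$ if $s\ne s'$ and $D\mid s-s'$, and let $Z=0$ otherwise.

\begin{lemma}\label{singular}
We have $\E Z\le1+O(w^{-1/2})+o(1)$.
\end{lemma}

\begin{proof}
Fix the two quadruples, and put $D_0=\gcd(A_0,A_0')\le y$. Let $I$ be the set of indices $i$ with $\ell_i=\ell_i'$, so that $D=D_0\prod_{i\in I}\ell_i$.

If $I=\{1,2,3\}$, then $|s-s'|<\ell_1\ell_2\ell_3\le D$, so $Z=0$.

Suppose that $I$ is nonempty and proper, and choose $i\in I$ and $j\notin I$. Given all the other primes, the condition $\ell_i\mid s-s'$ confines $\ell_j$ to one class modulo $\ell_i$. Both primes exceed $y^{10}$, so this has probability $O_W(y^{-9})$. For each index in $I$, the factor $\ell$ in $D$ is absorbed by the probability $O_W(\ell^{-2})$ that both tuples choose $\ell$, since $\sum1/\ell=O(1)$ over its range. Finally, $D_0\Phi(AA'(s-s'))\le y\log x$ for large $x$. These cases contribute $o(1)$.

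Suppose that $I$ is empty. Then $D=D_0$, and
$$\Phi\big(AA'(s-s')\big)\le(1+o(1))\,\Phi(A_0)\Phi(A_0')\sum_{e\mid s-s'}\frac1{\varphi(e)},$$
where $e$ is squarefree and prime to $W$. By the divisor bound, the terms with $e>y^2$ add up to $O(y^{-3/2})$. They contribute $o(1)$ even after multiplication by $D_0\Phi(A_0)\Phi(A_0')$.

We claim that, for squarefree $m\le y^3$ prime to $W$,
\begin{equation}\label{BT}
\Pr(m\mid s-s')\ll1/\varphi(m),
\end{equation}
where the probability is over the six primes $\ell_i,\ell_i'$. Write $m=m_1m_2$ with $m_2=\gcd(m,a_0)$, and fix $u'$ and $\ell_3$. Since $\gcd(a_0,b_0)=1$, the condition modulo $m_2$ determines $\ell_2$ modulo $m_2$. Given $\ell_2$, the condition modulo $m_1$ determines $\ell_1$ modulo $m_1$. The moduli $Wm_i$ are at most $y^4$, while the primes exceed $y^{30}$. The Brun-Titchmarsh inequality therefore bounds the two probabilities by $O(1/\varphi(m_2))$ and $O(1/\varphi(m_1))$, with absolute constants. This proves \eqref{BT}.

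It remains to estimate
$$S=D_0\sum_{e\le y^2}\frac{\Pr\big({\rm lcm}(D_0,e)\mid s-s'\big)}{\varphi(e)}.$$
If $D_0=1$, the term $e=1$ equals $1$, and \eqref{BT} gives $S\le1+O(1/w)$. For any $D_0$, it gives
$$S\ll\prod_{r\mid D_0}\Big(\frac r{r-1}\Big)^2\prod_{r>w}\Big(1+\frac1{(r-1)^2}\Big)\ll\Phi(A_0)^2.$$

Now average over the quadruples. Before conditioning on $\mathcal E$, each $r$ divides $A_0$ independently with probability $4/(r+4)$. So $\E(\Phi(A_0)^k-1)\ll_k1/w$ and $\Pr(D_0>1)\ll1/w$. These bounds survive the conditioning, because $\Pr(\mathcal E)\ge1/32$. Thus the case $D_0=1$ contributes at most $1+O(1/w)+o(1)$. By the Cauchy-Schwarz inequality, the case $D_0>1$ contributes $O(w^{-1/2})$.
\end{proof}

\begin{proposition}\label{second}
Assume $\mathrm U(C)$, and let $\eta$ be sufficiently small. Then
$$\sum_nR(n)^2\le C\big(1+O(\eta)+O(w^{-1/2})+o(1)\big)\frac xW.$$
\end{proposition}

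\begin{proof}
The left-hand side equals $\E\sum_nX_u(n)X_{u'}(n)$.

Suppose that $s=s'$ and $X_u(n)X_{u'}(n)>0$. Then $AP=A'P'$ with $P,P'>\max(A,A')$. So $A=A'$, and $\ell_i=\ell_i'$ for all $i$. The ranges of the $\ell_i$ are separated by factors $y^{10}$, so $s=s'$ forces $a_0=a_0'$, $b_0=b_0'$ and $c_0=c_0'$. Hence $u=u'$. By Lemma \ref{first}, these terms contribute
$$\ll\sum_u\Pr(u)^2A\,x\log x\ll_W\frac{x\log x}{M}.$$
This is $o(x)$, by \eqref{mass} and $4\delta_1>1$.

Suppose that $s\ne s'$. The congruences
$$n\equiv n_0\pmod W,\qquad n\equiv-s\pmod A,\qquad n\equiv-s'\pmod{A'}$$
are compatible only if $D\mid s-s'$. In that case their solutions are $n=n_1+Lk$, where $L=WAA'/D$ and $0\le n_1<L$. Up to $O(1)$ values, $k$ runs over $(K,2K]$, where $K=x/L\ge x/(Wy^{442})$.

We must count the $k$ at which both linear forms
$$\frac{Lk+n_1+s}{\kappa A},\qquad\frac{Lk+n_1+s'}{\kappa A'}$$
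are prime. They have integer coefficients, which are at most $K^\theta$ when $\eta$ is small. Their leading coefficients are $WA'/(\kappa D)$ and $WA/(\kappa D)$, and their determinant is $\pm W(s-s')/(\kappa^2D)\ne0$.

For $r>w$ at least one leading coefficient is prime to $r$, so $\nu(r)\ge1$. If moreover $r\nmid AA'(s-s')$, then $\nu(r)=2$. Hence
$$\mathfrak S\le\Big(\frac W{\varphi(W)}\Big)^2\Phi\big(AA'(s-s')\big).$$
Since $AA'K=Dx/W$, the statement $\mathrm U(C)$ gives
$$\sum_nX_u(n)X_{u'}(n)\le(C+o(1))\Big(\frac{\log x}{\log K}\Big)^2\frac xW\,Z.$$
Now $\log x/\log K\le1+O(\eta)+o(1)$, and Lemma \ref{singular} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Lemma \ref{first}, Proposition \ref{second} and the Cauchy-Schwarz inequality, the number of $n$ with $n/2+1\in\cG_p$ is at least
$$\frac{\big(\sum_nR(n)\big)^2}{\sum_nR(n)^2}\ge\frac{1-O(\eta)-O(w^{-1/2})-o(1)}{C}\cdot\frac xW.$$
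For large $w$ we may take $W$ divisible by twice the common difference of $\mathcal A$. Apart from finitely many integers, the set $\{2g-2:g\in\mathcal A\}$ is then a union of even classes $n_0$ modulo $W$. When $p=3$, none of them is congruent to $2$ modulo $3$. Sum over these classes and over dyadic intervals, and then let $\eta\to0$ and $w\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
A progression not contained in $2+3\mathbb Z$ has a subprogression disjoint from $2+3\mathbb Z$. So (i) follows from Theorem \ref{main1} and from Theorem \ref{main2} with $C=8$. Part (ii) follows from the same theorems with $C=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMXY} Bassa, A., Ma, L., Xing, C., Yeo, S.L.: {\it Towards a characterization of subfields of the Deligne-Lusztig function fields}, J. Combin. Theory Ser. A {\bf120}, 1351--1371 (2013).

\bibitem{CWZ} Csirik, J.A., Wetherell, J.L., Zieve, M.E.: {\it On the genera of $X_0(N)$}, arXiv:math/0006096.

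\bibitem{DMZ} Dalla Volta, F., Montanucci, M., Zini, G.: {\it On the classification problem for the genera of quotients of the Hermitian curve}, arXiv:1805.09118.

\bibitem{GSX} Garcia, A., Stichtenoth, H., Xing, C.P.: {\it On subfields of the Hermitian function field}, Compositio Math. {\bf120}, 137--170 (2000).

\bibitem{GV} van der Geer, G., van der Vlugt, M.: {\it On the existence of supersingular curves of given genus}, J. Reine Angew. Math. {\bf458}, 53--61 (1995).

\bibitem{HR} Halberstam, H., Richert, H.-E.: {\it Sieve Methods}, Academic Press, London (1974).

\bibitem{HT} Hall, R.R., Tenenbaum, G.: {\it Divisors}, Cambridge University Press (1988).

\bibitem{Has} Hasse, H.: {\it \"Uber die Dichte der Primzahlen $p$, f\"ur die eine vorgegebene ganzrationale Zahl $a\ne0$ von gerader bzw. ungerader Ordnung mod $p$ ist}, Math. Ann. {\bf166}, 19--23 (1966).

\bibitem{Hup} Huppert, B.: {\it Endliche Gruppen I}, Springer, Berlin (1967).

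\bibitem{L} Lachaud, G.: {\it Sommes d'Eisenstein et nombre de points de certaines courbes alg\'ebriques sur les corps finis}, C.R. Acad. Sci. Paris {\bf305}, S\'erie I, 729--732 (1987).

\bibitem{MW} Ma, L., Wang, Y.: {\it Maximal curves of large genus or with many automorphisms}, arXiv:2612.22937.

\bibitem{M} Mitchell, H.H.: {\it Determination of the ordinary and modular ternary linear groups}, Trans. Amer. Math. Soc. {\bf12}, 207--242 (1911).

\bibitem{MZRS} Montanucci, M., Zini, G.: {\it Some Ree and Suzuki curves are not Galois covered by the Hermitian curve}, Finite Fields Appl. {\bf48}, 175--195 (2017).

\bibitem{MZ1} Montanucci, M., Zini, G.: {\it Quotients of the Hermitian curve from subgroups of $\PGU(3,q)$ without fixed points or triangles}, arXiv:1804.03398.

\bibitem{MZ2} Montanucci, M., Zini, G.: {\it The complete list of genera of quotients of the $\F_{q^2}$-maximal Hermitian curve for $q\equiv1\pmod4$}, arXiv:1806.04546.

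\bibitem{Mor} Moree, P.: {\it Artin's primitive root conjecture -- a survey}, Integers {\bf12}, 1305--1416 (2012).

\bibitem{Rom} Romanoff, N.P.: {\it \"Uber einige S\"atze der additiven Zahlentheorie}, Math. Ann. {\bf109}, 668--678 (1934).

\bibitem{Sch} Schmidt, D.: {\it Ekedahl-Oort types and Newton polygons of abelian covers of $\mathbf P^1$ branched at three points}, arXiv:2602.07693.

\bibitem{SK} Shioda, T., Katsura, T.: {\it On Fermat varieties}, T\^ohoku Math. J. {\bf31}, 97--115 (1979).

\end{thebibliography}
\end{document}
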